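\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Spanning forests of slowly growing graphs]{Free and wired spanning forests of slowly growing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free and wired uniform spanning forests of a bounded degree graph have the same law if its balls have volume $O(\Phi(r))$, where $\Phi$ is nondecreasing and $\sum r/\Phi(r)=\infty$. We show that for every other such $\Phi$ there are a one-ended cubic graph and an induced subgraph of $\Z^3$, both of volume growth $O(\Phi(r))$, on which the two laws are distinct and mutually absolutely continuous. We also construct a bounded degree graph on which the wired forest is absolutely continuous with respect to the free forest, but not conversely. These results answer two questions of Cao, Li and Yu.
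\end{abstract}

\maketitle

Let $G=(V,E)$ be an infinite, connected, locally finite graph, and let $V_1\subset V_2\subset\cdots$ be finite connected sets whose union is $V$. The \emph{free uniform spanning forest} of $G$ is the weak limit of the uniform spanning trees of the subgraphs induced by $V_N$. The \emph{wired uniform spanning forest} is the limit obtained by collapsing $V\setminus V_N$ to one vertex instead of deleting it \cite{Pem,BLPS}. We write $\nu$ for the free law and $\mu$ for the wired law. The same definitions apply to a \emph{network}, that is, a graph with positive edge conductances $c(e)$, if each tree is weighted by the product of its conductances. By a graph we always mean a network with unit conductances.

The \emph{energy} of $f:V\to\R$ is $\cE(f)=\sum_{xy\in E}c(xy)(f(x)-f(y))^2$. Let $d(G)$ be the dimension of the space of harmonic functions of finite energy, modulo constants. Benjamini, Lyons, Peres and Schramm showed that $\mu=\nu$ if and only if $d(G)=0$, as is the case on every recurrent network. They asked whether $\mu$ and $\nu$ are mutually singular whenever they differ \cite[Question~15.11]{BLPS}. This was recently found to be false. Our first result identifies exactly the growth rates at which it can fail.

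Write $B(x,r)$ for the ball of radius $r$ about $x$ in the graph distance of $G$, and let $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$.

\begin{theorem}\label{thm:growth}
Let $\Phi:\{1,2,\ldots\}\to(0,\infty)$ be nondecreasing.
\begin{enumerate}
\item[(a)] If $\sum_r r/\Phi(r)=\infty$, then $\mu=\nu$ on every bounded degree graph such that $\#B(o,r)=O(\Phi(r))$ for some vertex $o$.
\item[(b)] If $\sum_r r/\Phi(r)<\infty$, then for every $\epsilon>0$ there is a simple one-ended graph $G$ with $d(G)=1$ and $\sup_x\#B(x,r)=O(\Phi(r))$, on which
\[ \mu\ll\nu\ll\mu \qquad\text{and}\qquad 0<\|\mu-\nu\|<\epsilon. \]
The graph $G$ can be chosen to be cubic. It can also be chosen to be an induced subgraph of $\Z^3$ of maximum degree $3$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Among bounded degree graphs, distinct and mutually absolutely continuous forest laws occur with volume growth $O(r^2(\log r)^{\alpha})$ if and only if $\alpha>1$.
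\end{corollary}

Part (a) is the classical volume test for recurrence, so the content of the theorem is in part (b). Since connected subgraphs of $\Z^2$ are recurrent, the dimension $3$ cannot be lowered. Our second result concerns absolute continuity in one direction only.

\begin{theorem}\label{thm:reverse}
There is a simple one-ended graph $G$ of bounded degree with $d(G)=1$ on which $\mu\ll\nu$ but $\nu\not\ll\mu$.
\end{theorem}

An early sign that spanning forest laws need not be singular came from Heicklen and Lyons \cite{HL}. They found transient trees on which conditioning an edge to be present, or to be absent, gives nonsingular laws on the remaining edges. The question of \cite{BLPS} was answered by Cao, Li and Yu \cite{CLY} and, independently, by Shmalo, whose results we quote from \cite[\S1]{CLY}. Shmalo obtained $\nu\ll\mu$ and $\mu\not\ll\nu$ on a graph of maximum degree $3$, and also a one-ended graph of this kind on which the laws are distinct and not singular. Cao, Li and Yu obtained the same strict relation, and also $\mu\ll\nu\ll\mu$ with $\mu\neq\nu$ and arbitrarily small total variation distance. Their examples are weighted networks of unbounded degree, with $4^{n^2}$ vertices in a layer of height $n$. They asked how slowly a graph with equivalent laws can grow, and whether it can be simple, one-ended and cubic \cite[\S5, Question~3]{CLY}. They also asked whether any network with $d(G)=1$ has $\mu\ll\nu$ and $\nu\not\ll\mu$ \cite[\S5, first part of Question~1]{CLY}. Theorems~\ref{thm:growth} and~\ref{thm:reverse} answer these questions.

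We take from \cite{CLY} the plan of joining two transient networks by rungs of finite total conductance. Their analysis relies on consecutive layers being completely joined to each other. Our main tool is a variance bound that holds on any network and involves only the sum of the squared conductances of the vertices. This sum can be made small by subdividing edges, which is also what makes the growth slow.

We use four results about spanning trees from the literature: 1.\ the transfer current theorem; 2.\ Wilson's algorithm; 3.\ the monotonicity theorem of Feder and Mihail; and 4.\ Pemantle's theorem that the uniform spanning forest of $\Z^3$ is connected. Each is stated where it is needed. Items 1 and 2 enter in sections~\ref{sec:sides} and~\ref{sec:bias}, which give a criterion for absolute continuity. Section~\ref{sec:words} builds the network to which we apply it. Items 3 and 4 are needed only for Theorem~\ref{thm:reverse}.

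\section{Two-sided networks}\label{sec:sides}

Let $D(G)$ be the space of functions of finite energy. Let $D_0(G)$ consist of those $g$ for which there are finitely supported $g_i$ with $g_i\to g$ pointwise and $\cE(g-g_i)\to0$. We recall three facts about a transient network \cite[Chapters 2 and 9]{LP}. For each vertex $x$ there is a constant $C_x$ such that $g(x)^2\le C_x\cE(g)$ for all finitely supported $g$. Every element of $D(G)$ is the sum of an element of $D_0(G)$ and a harmonic function of finite energy. These two summands are orthogonal with respect to $\cE$.

Fix an orientation of each edge $e=xy$, and set $\nabla f(e)=\sqrt{c(e)}\,(f(y)-f(x))$. The transfer current theorem \cite{BP} says that the weighted spanning tree $T$ of a finite network satisfies
\begin{equation}\label{eq:transfer}
\PP(e_1,\ldots,e_k\in T)=\det\big(P(e_i,e_j)\big)_{i,j=1}^k
\end{equation}
for distinct edges $e_i$, where $P$ is the orthogonal projection of $\ell^2(E)$ onto the space of gradients. On an infinite transient network, \eqref{eq:transfer} holds for $\nu$ with $P$ the projection onto $\nabla D(G)$, and for $\mu$ with $P$ the projection onto $\nabla D_0(G)$ \cite[Theorem~7.8]{BLPS}. The codimension of the second space in the first is $d(G)$.

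Call a connected network \emph{two-sided} if its vertices are partitioned as $V^+\cup V^-$ in such a way that
\begin{itemize}
\item the induced networks $G^+$ and $G^-$ are connected and transient;
\item $D(G^\pm)=D_0(G^\pm)+\R$; and
\item the edges from $V^+$ to $V^-$ have finite total conductance $\beta$.
\end{itemize}
Given finite sets $V_N\uparrow V$, form a finite network $G_N$ by collapsing $V^+\setminus V_N$ to a vertex $s_+$ and $V^-\setminus V_N$ to a vertex $s_-$. Loops are deleted, and parallel edges are merged by adding their conductances. Let $\nu_N$ be the law of the weighted spanning tree of $G_N$. Let $\mu_N$ be the law of the weighted spanning forest of $G_N$ with two components, one containing $s_+$ and the other $s_-$. Such a forest is a spanning tree of $G_N$ with $s_+$ and $s_-$ identified, so $\mu_N\to\mu$ weakly.

\begin{lemma}\label{lem:limit}
If $G$ is two-sided, then $d(G)=1$ and $\nu_N\to\nu$ weakly.
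\end{lemma}

\begin{proof}
Let $H_N$ be the space of gradients of functions that are constant on each of the sets $V^\pm\setminus V_N$. We claim that $\bigcup_N H_N$ is dense in $\nabla D(G)$. The truncations of a function in $D(G)$ converge to it in energy, so it is enough to approximate a bounded $f\in D(G)$.

On $G^+$, write $f=a+g$ with $a\in\R$ and $g\in D_0(G^+)$. Take finitely supported $g_i$ approximating $g$, and truncate them to the interval $[-\|g\|_\infty,\|g\|_\infty]$. The truncated functions still converge pointwise to $g$, and the limit superior of their energies on $G^+$ is at most that of $g$. Hence their gradients converge to $\nabla g$ weakly, and therefore in norm. Do the same on $G^-$. We obtain uniformly bounded functions $f_i\to f$ with $\nabla f_i\in\bigcup_N H_N$, such that the energy of $f-f_i$ on each side tends to zero. The energy on the remaining edges tends to zero by dominated convergence, because $\beta<\infty$. This proves the claim.

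The projections onto $H_N$ thus converge strongly to the projection onto $\nabla D(G)$, and \eqref{eq:transfer} gives $\nu_N\to\nu$. The claim also shows that $\nabla D(G)=\nabla D_0(G)+\R\nabla\one_{V^+}$. Suppose that $\nabla g_i\to\nabla\one_{V^+}$ for some finitely supported $g_i$. Then the energy of $g_i$ on each side tends to zero, so $g_i\to0$ pointwise by transience. This is impossible, since $g_i(x)-g_i(y)\to1$ for an edge $xy$ from $V^+$ to $V^-$. Hence $d(G)=1$.
\end{proof}

We call $1/c(e)$ the \emph{length} of $e$. If all lengths are integers, the \emph{subdivision} of $G$ is the graph obtained by replacing each edge with a path of that length.

\begin{lemma}\label{lem:subdivide}
Passing from a network to its subdivision preserves $d(G)$, the distance $\|\mu-\nu\|$, and the truth or falsity of each of the relations $\mu\ll\nu$ and $\nu\ll\mu$.
\end{lemma}

\begin{proof}
A harmonic function on the subdivision is linear along each path, so restriction to the original vertices is an energy-preserving bijection between harmonic functions.

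A spanning tree of the subdivision of a finite network omits at most one edge from each path. The paths it contains entirely form a spanning tree $T$ of the network, and each $T$ arises in $\prod_{e\notin T}1/c(e)$ ways. This number is proportional to the weight of $T$. Now take free or wired limits. In either case, the forest of the subdivision is obtained from the forest of the network by deleting an independent uniform edge from each path that replaces an absent edge. Conversely, the forest of the network is a function of the forest of the subdivision. Both operations are the same for $\mu$ as for $\nu$, and the lemma follows.
\end{proof}

\section{Size biasing}\label{sec:bias}

Throughout this section $G$ is two-sided, and expectations of functions of the forest are taken under $\mu_N$. Let $X$ be the total conductance of the edges of $G_N$ that join $s_+$ to the component of $s_-$.

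Deleting from a spanning tree the first edge of its path from $s_+$ to $s_-$ leaves a two-component forest, together with one of the edges counted by $X$. This correspondence is a bijection, and it preserves weights. Therefore
\begin{equation}\label{eq:bias}
\nu_N(A)=\frac{\EE[X\one_A]}{\EE X}
\end{equation}
for every event $A$ that depends only on edges with both endpoints in $V_N$. The same kind of count appears in \cite{LPloop}, where a spanning tree with an added edge is identified as a size-biased spanning unicycle. The bijection also shows that $\EE X$ is the ratio of the total weights of trees and of forests. By Kirchhoff's formula this is the effective conductance between $s_+$ and $s_-$, so
\begin{equation}\label{eq:beta}
\EE X\le\cE(\one_{V^+})=\beta.
\end{equation}

In view of \eqref{eq:bias}, we want to show that $X$ is neither too large nor too small. For $x\in V_N$, let $\gamma_x$ be the path in the forest from $x$ to $\{s_+,s_-\}$, and let $c_x\ge0$ be the conductance between $x$ and $s_+$. Given $U\subset V$, let $I_x$ be the indicator that $\gamma_x$ ends at $s_-$ and has all its other vertices in $U$. Set
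\[ X_U=\sum_{x\in V_N}c_xI_x. \]
Then $X_U\le X$, and $X-X_V$ is a nonnegative constant.

Write $c(z)$ for the total conductance of the edges at $z$. For $z\in U\cap V^\pm$, let $p_U(z)$ be the probability that the network random walk on $G$ started at $z$ stays in $U\cap V^\pm$ forever. Define
\[ \sigma(U)^2=\sum_{z\in U}c(z)^2,\qquad
\theta(U)=\sum_{\substack{zz'\in E\\ z\in U\cap V^+,\ z'\in U\cap V^-}}c(zz')\,p_U(z)\,p_U(z'). \]

Wilson's algorithm \cite{Wilson} samples $\mu_N$ as follows. Start from the set $\{s_+,s_-\}$ and list the other vertices in any order. From each in turn, run an independent random walk until it hits the forest built so far, and add its loop-erasure to the forest. As in \cite[\S9]{BLPS} and \cite[Lemma~2.2]{CLY}, we control the dependence between two branches by counting intersections of walks.

\begin{lemma}\label{lem:moments}
For every $U\subset V$,
\[ \Var X_U\le\sigma(U)^2\quad\text{for all $N$},\qquad\text{and}\qquad\liminf_{N\to\infty}\EE X_U\ge\theta(U). \]
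\end{lemma}

\begin{proof}
Give a walk $v_0,\ldots,v_j$ in $G_N$ the weight
\[ \prod_{i=0}^{j-1}c(v_iv_{i+1})\Big/\prod_{i=1}^{j-1}c(v_i), \]
which is unchanged when the walk is reversed.

Fix $x,y\in V_N$, possibly equal. Let $S$ and $S'$ be independent random walks from $x$ and $y$, stopped on hitting $\{s_+,s_-\}$, and use them for the first two steps of Wilson's algorithm. Then $\gamma_x$ is the loop-erasure of $S$. Moreover $\gamma_y$ is the loop-erasure of $S'$, unless $S'$ visits a vertex of $\gamma_x$ in $V_N$ (time zero included). Define $I'_y$ like $I_y$, but using the loop-erasure of the whole of $S'$. Then $I'_y$ has the same law as $I_y$ and is independent of $I_x$. When $I_x=1$, all vertices of $\gamma_x$ in $V_N$ belong to $U$, so
\[ I_xI_y\le I_xI'_y+\sum_{z\in U\cap V_N}\one\{z\in S\}\one\{z\in S'\}. \]
Write $\phi_x(z)=\PP(z\in S)$. Taking expectations, multiplying by $c_xc_y$ and summing, we get
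\[ \Var X_U\le\sum_{z\in U\cap V_N}\Big(\sum_x c_x\phi_x(z)\Big)^2. \]
The inner sum is the total weight of the walks from $s_+$ to $z$ whose intermediate vertices avoid $\{s_+,s_-,z\}$. By reversal, it equals $c(z)$ times the probability that a walk from $z$ hits $s_+$ before hitting $s_-$ or returning to $z$. So it is at most $c(z)$, which proves the variance bound.

For the mean, note that $\EE X_U$ is at least the total weight of the walks from $s_+$ to $s_-$ of length at least two whose intermediate vertices lie in $U\cap V_N$. Keep only those that move in $V^+$, cross one edge $zz'$ inside $V_N$, and then move in $V^-$. Reversing the part before the crossing shows that their total weight, for a given $zz'$, is $c(zz')p_N(z)p_N(z')$. Here $p_N(z)$ is the probability that the walk from $z\in V^\pm$ first leaves $U\cap V^\pm\cap V_N$ by stepping to $s_\pm$. Since $p_N\ge p_U$, the second bound follows by summing over $zz'$ and letting $N\to\infty$.
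\end{proof}

Let $\delta(U)=\sigma(U)/\theta(U)$, interpreted as $\infty$ if $\theta(U)=0$.

\begin{lemma}\label{lem:criterion}
Let $G$ be two-sided.
\begin{enumerate}
\item[(i)] If $\delta(V)<\infty$, then $\nu\ll\mu$ and $\|\mu-\nu\|\le\delta(V)$.
\item[(ii)] If $\inf_{U\subset V}\delta(U)=0$, then $\mu\ll\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a cylinder event and take $N$ large. By \eqref{eq:bias} and the Cauchy--Schwarz inequality,
\[ |\nu_N(A)-\mu_N(A)|\le\frac{\sqrt{\Var X}}{\EE X}\sqrt{\mu_N(A)}. \]
If $\delta(V)<\infty$, then Lemmas~\ref{lem:limit} and~\ref{lem:moments} give
\begin{equation}\label{eq:upper}
|\nu(A)-\mu(A)|\le\delta(V)\sqrt{\mu(A)}.
\end{equation}
Next suppose that $\delta(U)<\infty$. Since $X\ge X_U$,
\[ \mu_N(A)\le\mu_N\big(X_U<\tfrac12\EE X_U\big)+\frac{2\,\EE[X\one_A]}{\EE X_U}. \]
Apply Chebyshev's inequality to the first term, and \eqref{eq:bias} and \eqref{eq:beta} to the second. In the limit,
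\begin{equation}\label{eq:lower}
\mu(A)\le4\delta(U)^2+\frac{2\beta}{\theta(U)}\,\nu(A).
\end{equation}
Every event can be approximated by cylinder events in the measure $\mu+\nu$, so \eqref{eq:upper} and \eqref{eq:lower} hold for all events. The first gives (i). The second, applied to an event with $\nu(A)=0$, gives (ii).
\end{proof}

\section{A network of binary words}\label{sec:words}

Let $k_n=\lceil n/3\rceil$. Suppose we are given even positive integers $\ell_n$ such that the numbers $\rho_n=\ell_n2^{-k_{n+1}}$ satisfy
\begin{equation}\label{eq:lengths}
\rho_n\ge n^{-2},\qquad\sum_n\rho_n<\infty.
\end{equation}
Write $L_n=\sum_{m\ge n}\rho_m$. Choose $n_0\equiv2\pmod 3$ large enough that
\begin{equation}\label{eq:start}
L_{n_0-1}\le1,\qquad\sum_{n\ge n_0}\frac1{2n^2}\le\frac1{100}.
\end{equation}

The network $\Lambda$ has vertices $(n,s,w)$, where $n\ge n_0$ is the \emph{level}, $s\in\{+,-\}$ is the side, and $w=w_1\cdots w_{k_n}$ is a binary word. Its edges of level $n$ are the following.
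\begin{itemize}
\item A \emph{vertical edge} of length $\ell_n$ joins $(n,s,w)$ to $(n+1,s,w')$ whenever $w$ is a prefix of $w'$. There are two such $w'$ if $3\mid n$, and otherwise only $w'=w$.
\item If $n\equiv1\pmod3$, a \emph{flip edge} of length $\ell_n$ joins $(n,s,w)$ to $(n,s,w')$ whenever $w$ and $w'$ differ exactly in digit $j_n$. Here $2^{j_n-1}$ is the largest power of $2$ dividing $k_n$.
\item If $n\equiv2\pmod3$, a \emph{rung} of length $2n^22^{k_n}$ joins $(n,+,w)$ to $(n,-,w)$.
\end{itemize}
Every vertex of level $n$ meets two edges of level $n$, and one edge of level $n-1$ if $n>n_0$. On each side the vertical edges of level $n$ have total conductance $1/\rho_n$. The rungs of level $n$ have total conductance $1/(2n^2)$. Since $\rho_n\le1$, every edge of level $n$ has even length at least $\ell_n$.

\begin{lemma}\label{lem:words}
The network $\Lambda$ is two-sided and has one end.
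\end{lemma}

\begin{proof}
Each positive integer equals $j_n$ for infinitely many $n\equiv1\pmod3$. We can therefore change any one digit of a word by climbing to a suitable level, using a flip edge, and descending. So on each side the vertices of level at least $n$ induce a connected network, for every $n$. As there are rungs at arbitrarily high levels, $\Lambda$ has one end. The unit flow from the bottom level of $\Lambda^+$ that is spread evenly over the vertical edges of each level has energy $L_{n_0}$, so $\Lambda^+$ is transient. The rungs have finite total conductance. By symmetry, it remains to show that a harmonic function $f$ of finite energy on $\Lambda^+$ is constant.

Let $\tau_j$ be the automorphism of $\Lambda^+$ that changes digit $j$ in every word having such a digit, and let $g=f\circ\tau_j-f$. Take $n\equiv1\pmod3$ with $j_n=j$. Each vertex $x$ of level $n$ has a unique neighbor $x'$ of level $n+1$. Since $g$ is harmonic, its energy on the network induced by the levels up to $n$ equals
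\[ \sum_{x\text{ of level }n}\frac{g(x)(g(x')-g(x))}{\ell_n}
\le\Big(\sum_{x\text{ of level }n}\frac{g(x)^2}{\ell_n}\Big)^{1/2}\cE(g)^{1/2}. \]
The sum on the right is twice the energy of $f$ on the flip edges of level $n$, which tends to zero as $n\to\infty$. Hence $g$ is constant, and $g=0$ because $g\circ\tau_j=-g$. This holds for all $j$, so $f$ depends only on the level. Harmonicity at levels $n_0,n_0+1,\ldots$ in turn now shows that $f$ is constant.
\end{proof}

Let $U_n$ be the set of vertices of $\Lambda$ of level at least $n$. For the sake of Theorem~\ref{thm:reverse}, we estimate $\delta(U_n)$ allowing for extra edges that lead out of $\Lambda$.

\begin{lemma}\label{lem:estimate}
Let $G$ be a two-sided network containing $\Lambda$ as an induced subnetwork, with $\Lambda^\pm\subset G^\pm$. Suppose that the edges from each vertex of level $m$ to the complement of $\Lambda$ have total conductance $a_m2^{-k_m}$, where $a_m\in\{0,1\}$ and $\sum_m a_mL_m\le\frac14$. Then for all $n\ge n_0$ with $n\equiv2\pmod3$,
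\[ \delta(U_n)\le Cn^82^{-n/6}, \]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
There are $2^{k_m+1}$ vertices $z$ of level $m$, and by \eqref{eq:lengths} each has $c(z)\le Cm^22^{-m/3}$. Hence $\sigma(U_n)\le Cn^22^{-n/6}$.

To bound $\theta(U_n)$, consider the walk on $G$ until it leaves $U_n\cap V^+$. Its level is a Markov chain. For $M>n$, let $u(m)$ be the probability that this chain reaches level $M$ from level $m$ before the walk leaves. Let $\kappa_m$ be $a_m$ plus the total conductance of the rungs of level $m$. By \eqref{eq:start} we have $\sum_m\kappa_mL_m\le\frac12$.

Suppose first that $n>n_0$. Put $u(n-1)=0$ and $J_m=(u(m+1)-u(m))/\rho_m$. Conditioning on the first step gives
\[ J_m-J_{m-1}=\kappa_mu(m)\le\kappa_m,\qquad n\le m<M. \]
Therefore
\[ 1=\sum_{m=n-1}^{M-1}\rho_mJ_m\le L_{n-1}J_{n-1}+\sum_{m\ge n}\kappa_mL_m\le\frac{u(n)}{\rho_{n-1}}+\frac12, \]
so $u(n)\ge\rho_{n-1}/2\ge1/(2n^2)$. If $n=n_0$, the same recursion holds with $J_{n-1}=0$, and it gives $1-u(n)\le\frac12$. Letting $M\to\infty$, we find in both cases that $p_{U_n}(z)\ge1/(2n^2)$ at the vertices of level $n$ on the plus side. The same holds on the minus side. The rungs of level $n$ alone now give $\theta(U_n)\ge(2n^2)^{-3}$.
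\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}

Let $b_i=4^i/\Phi(2^i)$. Since $\Phi$ is nondecreasing, $\sum r/\Phi(r)$ and $\sum b_i$ converge or diverge together.

For part (a), let $\Pi_r$ be the set of edges from $B(o,r-1)$ to its complement. These are disjoint cutsets, and $\sum_{r\le2^i}\#\Pi_r=O(\Phi(2^i))$. By the Cauchy--Schwarz inequality, the sum of $1/\#\Pi_r$ over $2^{i-1}<r\le2^i$ is at least a constant times $b_i$. Thus $\sum_r1/\#\Pi_r=\infty$, and the graph is recurrent by the Nash-Williams criterion \cite[\S2.5]{LP}. Hence $\mu=\nu$.

For part (b), we first choose the lengths. The function $\psi(r)=\inf_{t\ge r}\Phi(t)/t$ is nondecreasing. For $2^j\le r<2^{j+1}$ we have $1/\psi(r)\le\sum_{i\ge j}2^{1-i}b_i$, so
\[ \sum_r\frac1{\psi(r)}\le4\sum_ib_i<\infty. \]
Let $t_n$ be the number of positive integers $r$ with $\psi(r)<2^{n/3}$. Interchanging the order of summation,
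\[ \sum_n2^{-n/3}t_n=\sum_r\ \sum_{n:\,2^{n/3}>\psi(r)}2^{-n/3}\le5\sum_r\frac1{\psi(r)}<\infty. \]
Let $\ell_n$ be the least even integer greater than $t_n+n^{-2}2^{k_{n+1}}$. Then \eqref{eq:lengths} holds.

Apply Lemma~\ref{lem:estimate} with $G=\Lambda$ and all $a_m=0$. It shows that $\inf_n\delta(U_n)=0$, and that $\delta(V)=\delta(U_{n_0})<\epsilon$ if $n_0$ is large. By Lemmas~\ref{lem:limit}, \ref{lem:criterion} and~\ref{lem:words}, we have $d(\Lambda)=1$, and the forest laws of $\Lambda$ are distinct, mutually absolutely continuous, and at distance less than $\epsilon$. By Lemma~\ref{lem:subdivide} the same is true of the subdivision $\Gamma$ of $\Lambda$, which is a simple one-ended graph of maximum degree $3$.

Next we bound the growth of $\Gamma$. If an edge of level $n$ has length at most $r$, then $r>t_n$, so $2^{n/3}\le\psi(r)$. There are $O(2^{n/3})$ edges of level $n$, so $\Lambda$ has $O(\psi(r))$ edges of length at most $r$. Let $x$ lie on the path replacing an edge $e$. Any vertex of $\Lambda$ in $B(x,r)$ is an endpoint either of $e$ or of an edge of length at most $r$. Every other vertex of $B(x,r)$ is reached in at most $r$ steps along a single path, starting from one of these vertices or from $x$. Hence, uniformly in $x$,
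\[ \#B(x,r)=O(r\psi(r))=O(\Phi(r)). \]

To make the graph cubic, take a copy of $K_4$ with one edge subdivided once for each vertex of $\Gamma$ of degree $2$, and join that vertex to the subdividing vertex of its copy. Under both forest laws, the joining edges are present and the copies carry uniform spanning trees independent of everything else. Harmonic functions are constant on each copy and its point of attachment. The number of ends is unchanged, and the maximal volume of a ball increases by a factor of at most $6$. This gives the cubic example.

It remains to draw $\Gamma$ in $\Z^3$. We give each wire its own track, as in the realization of networks in three dimensions by Kolmogorov and Barzdin \cite{KB}. Record the side of a vertex as an extra digit $w_0\in\{0,1\}$, and set
\[ \xi=\sum_{i\text{ even}}w_i2^{i/2},\qquad\eta=\sum_{i\text{ odd}}w_i2^{(i-1)/2}. \]
At levels $n$ and $n+1$, both numbers are less than $W_n=2^{\lfloor k_{n+1}/2\rfloor+1}$. By \eqref{eq:lengths} we may take $n_0$ so large that $\ell_n\ge30W_n$ for all $n\ge n_0$. Place the vertex $(n,s,w)$ at $(4\xi,4\eta,z_n)$, where
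\[ z_{n_0}=0,\qquad z_{n+1}=z_n+4W_n+2. \]

The edges of level $n$ will be drawn between heights $z_n$ and $z_{n+1}$. If words are padded with zeros, the endpoints of these edges differ in at most one digit, whose position depends only on $n$. Suppose that this position is even; otherwise exchange the first two coordinates in what follows. Then each edge of level $n$ has the same value of $\eta$ at both endpoints. Fix $\eta$. There are at most $2W_n$ edges with this value, and we draw them in the planes $y=4\eta$ and $y=4\eta+1$.

Number these edges $t=1,2,\ldots$, and assign the heights $z_n+2t-1$ and $z_n+2t$ to the two ends of edge $t$. Assign to each end also a vertical line in the plane $y=4\eta$. The two ends at a vertex of level $n$ get the lines $x=4\xi$ and $x=4\xi+1$, and the single end at a vertex of level $n+1$ gets the line $x=4\xi-1$. For each edge choose an integer $R\ge4W_n$. Each of its ends leaves its vertex, steps onto its line if it is not there already, and follows the line to its assigned height. It then steps into the plane $y=4\eta+1$ and runs in the positive $x$ direction as far as $x=R$. There the two ends are joined by one vertical step.

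The resulting paths are simple and meet only at their endpoints. Indeed, distinct ends use distinct vertical lines in the first plane and distinct heights in the second, and distinct values of $\eta$ use distinct planes. Paths of levels $n-1$ and $n$ could meet only at height $z_n$. Apart from the vertices themselves, at this height the former use neighbors of vertices in a negative coordinate direction, and the latter use neighbors in a positive one.

Each path has even length, since its endpoints have even coordinates. Its length is at most $30W_n$ when $R=4W_n$, and increases by $2$ with each unit increase in $R$. So we can choose $R$ to give each path the length of the edge it represents. This realizes $\Gamma$ as a subgraph of $\Z^3$.

Finally, dilate the drawing by a factor of $2$. Each new midpoint has exactly one odd coordinate, so its only lattice neighbors in the drawing are the two ends of its own edge. The dilated subgraph is therefore induced. It is the subdivision of $\Lambda$ with all conductances halved, which affects neither the forest laws of $\Lambda$ nor the growth estimate. This proves Theorem~\ref{thm:growth}. \qed

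\section{Proof of Theorem~\ref{thm:reverse}}

Take $\Lambda$ with any lengths satisfying \eqref{eq:lengths}. We will attach a copy of $\Z^3$ to each side, loosely enough that the free forest usually connects the two copies while the wired forest cannot.

Recall that simple random walk in $\Z^3$ started at $x$ visits $y\ne x$ with probability at most $C_0/|x-y|$, for a constant $C_0$. Choose an infinite set $K$ on the positive first coordinate axis with $\sum_{y\in K}C_0/|y|\le\frac1{100}$. For $x_m=(-m,0,0)$ we then have
\begin{equation}\label{eq:hit}
\PP_{x_m}(\text{hit }K)\le\tfrac1{100}\quad(m\ge0),\qquad
\lim_{m\to\infty}\PP_{x_m}(\text{hit }K\cup\{0\})=0.
\end{equation}
Choose $a_n\in\{0,1\}$, infinitely many of them equal to $1$, with $\sum_na_nL_n\le\frac14$.

The network $G$ consists of $\Lambda$, two copies $Z^\pm$ of $\Z^3$, and the following edges. A \emph{bridge} of conductance $1$ joins the two origins. Whenever $a_n=1$, each vertex of level $n$ in $\Lambda^\pm$ is joined by a \emph{link} of length $2^{k_n}$ to a point of the copy of $K$ in $Z^\pm$. Distinct links use distinct points. Let $G^\pm$ be the network induced by $\Lambda^\pm$ and $Z^\pm$. The degrees of $G$ are at most $7$. It has one end, because $\Lambda$ and $\Z^3$ do and there are infinitely many disjoint links on each side. By Lemma~\ref{lem:subdivide} it suffices to prove the assertions of the theorem for this network.

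We first check that $G$ is two-sided. The only point that needs proof is $D(G^+)=D_0(G^+)+\R$. Let $g$ be finitely supported on $G^+$. Start at a uniform vertex $v_n$ of level $n$ in $\Lambda^+$, and follow uniformly chosen vertical edges upward through $v_{n+1},v_{n+2},\ldots$. Then
\[ g(v_n)^2\le L_n\sum_{m\ge n}\frac{(g(v_{m+1})-g(v_m))^2}{\rho_m}. \]
A given vertical edge of level $m$ is used with probability $2^{-k_{m+1}}=\rho_m/\ell_m$, so taking expectations yields
\[ 2^{-k_n}\sum_{v\text{ of level }n}g(v)^2\le L_n\,\cE_{\Lambda^+}(g). \]
If $y_e$ denotes the endpoint in $Z^+$ of a link $e$, then H\"older's inequality and the Sobolev inequality $\|g\|_6^2\le C\cE(g)$ on $\Z^3$ give
\[ \sum_{\text{links }e}c(e)g(y_e)^2\le C\Big(\sum_{\text{links }e}c(e)^{3/2}\Big)^{2/3}\cE_{Z^+}(g). \]
Here $\sum_ec(e)^{3/2}=\sum_na_n2^{-k_n/2}<\infty$. These two bounds show that the energy of $g$ on the links is at most a constant times $\cE_{\Lambda^+}(g)+\cE_{Z^+}(g)$. Consequently, a function whose restrictions lie in $D_0(\Lambda^+)$ and $D_0(Z^+)$ belongs to $D_0(G^+)$.

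Neither $\Lambda^+$ nor $\Z^3$ has a nonconstant harmonic function of finite energy. So any $f\in D(G^+)$ differs by an element of $D_0(G^+)$ from a function of finite energy that is constant on $\Lambda^+$ and constant on $Z^+$. The links have total conductance $\sum a_n=\infty$, so the two constants are equal. Thus $G$ is two-sided. Lemmas~\ref{lem:limit}, \ref{lem:criterion}(ii) and~\ref{lem:estimate} now give $d(G)=1$ and $\mu\ll\nu$.

To see that $\nu\not\ll\mu$, let $Q_N=[-N,N]^3\cap\Z^3$, and let $V_N$ consist of the levels up to $N$ and the two copies of $Q_N$. Write $x_m^\pm$ for the copies of $x_m$. Let $A_{m,R}$ be the event that $x_m^+$ and $x_m^-$ are joined by a path of the forest lying in the two copies of $Q_R\setminus K$. This is an increasing cylinder event. Let $A_m=\bigcup_RA_{m,R}$.

Take $N>R$. Under $\mu_N$, the event $A_{m,R}$ forces $x_m^+$ to be joined to $s_-$ or $x_m^-$ to be joined to $s_+$. A walk from $x_m^+$ cannot reach $s_-$ before $s_+$ without visiting $K\cup\{0\}$ in $Z^+$, and likewise for $x_m^-$. By Wilson's algorithm and \eqref{eq:hit},
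\begin{equation}\label{eq:wired}
\mu(A_m)\le2\,\PP_{x_m}(\text{hit }K\cup\{0\})\longrightarrow0.
\end{equation}

For the free forest we use the theorem of Feder and Mihail \cite{FM}, in the following form \cite[\S4.2]{LP}: identifying vertices of a finite network cannot increase the probability that the weighted spanning tree belongs to a given increasing event. In $G_N$, identify all vertices of $\Lambda^\pm$ and of the copy of $K$ in $Z^\pm$ with $s_\pm$. The rungs become a single edge between $s_+$ and $s_-$, of conductance at most $\frac1{100}$. The effective resistance from the origin to infinity in $\Z^3$ is less than $1$, so the effective resistance between $s_+$ and $s_-$ is less than $3$. Hence this edge is in the tree with probability at most $\frac3{100}$. Given that it is absent, the tree consists of the bridge and two independent uniform spanning trees of $\Z^3$ with $K\cup Q_N^c$ collapsed to one vertex.

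Let $q_{N,R}$ be the probability that $0$ and $x_m$ are joined inside $Q_R$ in the uniform spanning tree of $\Z^3$ with only $Q_N^c$ collapsed. Run Wilson's algorithm from $0$ and then from $x_m$, using the same two walks for the root sets $Q_N^c$ and $K\cup Q_N^c$. If neither walk visits $K$, the two branches are the same in both runs, and they avoid $K$. By \eqref{eq:hit}, each of our two trees therefore joins $0$ to $x_m$ inside $Q_R\setminus K$ with probability at least $q_{N,R}-\frac2{100}$.

The wired uniform spanning forest of $\Z^3$ is almost surely connected \cite{Pem}, so $\lim_R\lim_Nq_{N,R}=1$. Using Lemma~\ref{lem:limit}, we conclude that for every $m\ge1$,
\[ \nu(A_m)\ge0.97\cdot(0.98)^2>0.9. \]
By \eqref{eq:wired} there is a subsequence with $\sum_i\mu(A_{m_i})<\infty$. The event that infinitely many of the $A_{m_i}$ occur has $\mu$-probability $0$ and $\nu$-probability at least $0.9$. This proves Theorem~\ref{thm:reverse}. \qed

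\section{Concluding remarks}

The strict relation opposite to that of Theorem~\ref{thm:reverse} also occurs at every growth rate allowed by Theorem~\ref{thm:growth}(b), on a two-ended subgraph of $\Z^3$. Delete all rungs of $\Lambda$ except those of level $n_0$. The network is still two-sided and $\delta(V)$ is still finite, so $\nu\ll\mu$. The remaining rungs form a finite cutset, so the free forest contains at least one of them. The wired forest avoids them all with positive probability, because both sides are transient.

The graph of Theorem~\ref{thm:reverse} contains $\Z^3$, so its growth is at least cubic. We have not determined whether the relation $\mu\ll\nu$, $\nu\not\ll\mu$ occurs at every growth rate with $\sum r/\Phi(r)<\infty$. Our constructions also do not address the question about plane networks in \cite[\S5]{CLY}.

\end{document}
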